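# A short proof of boundary concentration for the sinh–Poisson equation with Robin boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueroa, Iturriaga and Topp constructed sign-changing solutions of $\Delta u+\varepsilon^2(e^u-e^{-u})=0$, $\partial_\nu u+\lambda u=0$, that concentrate at distance $O(1/\lambda)$ from the boundary of a symmetric or multiply connected planar domain. They assume that $\varepsilon\lambda^\alpha$ is small for some $\alpha>16$. We give one short, self-contained proof of both of their theorems, valid for every $\alpha>0$. The linear theory is reduced to the invertibility of a single integral operator in the plane that contains no parameter.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain with outer unit normal $\nu$, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. We consider

$$
\Delta u+\varepsilon^2(e^u-e^{-u})=0\ \text{ in }\Omega,\qquad \mathcal Ru:=\partial_\nu u+\lambda u=0\ \text{ on }\partial\Omega. \tag{1}
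$$

### Known results

For the Dirichlet problem, concentrating solutions of the Liouville equation were constructed by Baraket and Pacard [1], del Pino, Kowalczyk and Musso [6], and Esposito, Grossi and Pistoia [7]. Sign-changing solutions of the sinh–Poisson equation were constructed by Bartolucci and Pistoia [2] and Bartsch, Pistoia and Weth [3].

For the Robin condition with $\lambda$ large, Dávila, Kowalczyk and Montenegro [4] showed that the regular part of the Green function has a boundary layer with profile

$$
h(\theta)=-4\log(2\theta)+8\int_0^\infty e^{-t}\log(2\theta+t)\,dt,\qquad \theta=\lambda d(x).
$$

Since $\theta h'(\theta)=-4+8\int_0^\infty e^{-t}\frac{2\theta}{2\theta+t}\,dt$ increases strictly from $-4$ to $4$, the function $h$ has a unique minimum point $\theta_0>0$. Dávila and Topp [5] used this layer to construct solutions of the Liouville equation concentrating near $\partial\Omega$.

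For (1), the best result I know is that of Figueroa, Iturriaga and Topp [8, Theorems 1.1 and 1.2]. For $\alpha>16$, $\lambda\ge\lambda_0$ and $\varepsilon\lambda^\alpha\le\varepsilon_0<1$, they obtain solutions with peaks at distance $O(1/\lambda)$ from $\partial\Omega$ in two situations:

- If $\Omega$ is symmetric about an axis that it meets in an interval, there are two peaks of opposite sign on the axis, near the endpoints.
- If $\Omega$ is multiply connected, there are peaks near distinct prescribed components of $\partial\Omega$.

Theirs is the only proof of these statements that I know.

### The theorem

Let $G(x,\xi)=-4\log|x-\xi|+H(x,\xi)$ be the Green function: $H(\cdot,\xi)$ is harmonic and $\mathcal RG(\cdot,\xi)=0$.

**Theorem.** *Let $\alpha>0$ and $a_1,\dots,a_k\in\{-1,1\}$. Assume one of the following.*

- **(A)** *$\Gamma_1,\dots,\Gamma_k$ are distinct connected components of $\partial\Omega$.*
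- **(B)** *$\Omega$ is symmetric about the axis $\{x_2=0\}$, and $\Gamma_1,\dots,\Gamma_k$ are distinct one-point subsets of $\partial\Omega\cap\{x_2=0\}$.*

*Then there is $\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and $0<\varepsilon\le\lambda^{-\alpha}$, problem (1) has a smooth solution $u$ of the following form. There are points and scales*

$$
\xi_j=p_j-\theta_j\lambda^{-1}\nu(p_j),\qquad p_j\in\Gamma_j,\qquad \theta_j=\theta_0+o(1),\qquad \delta_j\asymp\varepsilon\lambda^{-2},
$$

*such that, with $B_j=B(\xi_j,\delta_j\varepsilon^{-1/2})$,*

$$
u=a_j\log\frac{8\delta_j^2}{\varepsilon^2(\delta_j^2+|x-\xi_j|^2)^2}+o(1)\ \text{ in }B_j,\qquad
u=\sum_j a_jG(\cdot,\xi_j)+o(1)\ \text{ in }\Omega\setminus\bigcup_jB_j .
$$

*Here $o(1)\to0$ as $\lambda\to\infty$, uniformly in $\varepsilon$ and $x$. In case (B) the points $\xi_j$ lie on the axis.*

In particular,

$$
a_ju(\xi_j)=4\log(\lambda/\varepsilon)+O(1)\to+\infty,\qquad \int_{B_j}\varepsilon^2(e^u-e^{-u})\to8\pi a_j,
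$$

and $u$ changes sign whenever the $a_j$ are not all equal. Case (B), with the two endpoints and $a_1=-a_2$, gives [8, Theorem 1.1]. Case (A) gives [8, Theorem 1.2] for every choice of signs; the final remark discusses $k=1$.

### What is new

The range improves from $\alpha>16$ to $\alpha>0$, but the main point is the simpler proof.

1. **The linear theory.** In [8], an a priori estimate is imported from [5]. The dilation mode is then removed by a five-step argument with conformal maps, cut-offs and specially built test functions. Here both are replaced by Lemma 2, which is the Fredholm alternative for one fixed operator followed by an exact substitution.
2. **One expansion for everything.** Lemma 3, a consequence of the maximum principle, describes the approximate solution, its derivative in $\xi$, and the solutions of the linear problem.
3. **No $C^1$ asymptotics.** We need no estimate for the $\xi$-derivative of the inverse operator, of the error, or of the correction. The reduced energy is expanded only in $C^0$, in a few lines.

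No lemma of [4], [5] or [8] is used. The Green function asymptotics that we need are proved in Section 2.

Several ideas are borrowed. The variational Lyapunov–Schmidt scheme, the weighted norm and the choice of scales follow [6, 7], where testing against the dilation mode also appears. The use of symmetry follows [2, 3], and the location of the peaks follows [4, 5, 8]. Section 2 adapts the classical image formula for the half-plane (see [4]). Differentiating the orthogonality relations, as in Lemma 7, is a standard device.

### Conventions

Constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $\Omega$, $\alpha$ and the $\Gamma_j$. Throughout, $\lambda$ is large and $0<\varepsilon\le\lambda^{-\alpha}$. Put

$$
\sigma=\frac{\alpha}{\alpha+2}\in(0,1),\qquad \eta=\varepsilon^{\sigma/2},\qquad L=\log(1/\varepsilon).
$$

Then $\varepsilon^{1/2}\le\eta$, $\log\lambda\le CL$, and $L^n\eta=o(1)$ for each $n$.

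We use linear elliptic theory only qualitatively, for fixed $\lambda$. For $f\in L^\infty(\Omega)$, the problem $-\Delta v=f$, $\mathcal Rv=0$ has a unique solution $v=\mathcal Gf$. The operator $\mathcal G$ is bounded from $L^\infty(\Omega)$ to $W^{2,p}(\Omega)$ for all $p<\infty$, hence to $C^1(\overline\Omega)$. The function $H$ is smooth and symmetric on $\Omega\times\Omega$.

Uniformity in $\lambda$ comes from the inequality

$$
\|v\|_\infty\le\lambda^{-1}\|\mathcal Rv\|_{L^\infty(\partial\Omega)}\qquad\text{for harmonic }v\in C^1(\overline\Omega). \tag{2}
$$

It holds because $\pm v$ attains its maximum at a boundary point, where $\pm\partial_\nu v\ge0$.

## 2. The Green function

**Lemma 1.** *Suppose that $\theta=\lambda d(\xi)\in(\theta_0/3,3\theta_0)$. For $x\in\Omega$ and $r=|x-\xi|>0$,*

$$
G(x,\xi)=4\log\Big(1+\frac1{\lambda r}\Big)+O\Big(\frac1{1+\lambda r}\Big), \tag{3}
$$

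$$
H(\xi,\xi)=-4\log\lambda+h(\theta)+O(1/\lambda). \tag{4}
$$

*Proof.* Write $d=d(\xi)$ and $\mathbf e=(0,1)$. Choose coordinates in which the boundary point nearest to $\xi$ is $0$ and $\xi=d\mathbf e$. Fix $b=b(\Omega)>0$ such that every boundary point has interior and exterior tangent discs of radius $4b$. We may assume $d\le b$.

Then $x_2\ge-|x|^2/(8b)$ on $\overline\Omega$. On $\partial\Omega$ we have $|x_2|\le|x|^2/(8b)$ and $\nu=-\mathbf e+O(|x|)$. Expanding the square gives

$$
|x+s\mathbf e|\asymp|x|+|s|
$$

for $x\in\overline\Omega$, $0\le s\le2b$, and also for $x\in\partial\Omega$, $|s|\le2b$.

Put $\ell_s(x)=\log|x+s\mathbf e|$. On $\partial\Omega$ it follows that

$$
\mathcal R\ell_s=(\lambda-\partial_s)\ell_s+O(1)\qquad(0<|s|\le2b).
$$

Also on $\partial\Omega$, with $Q=|x|^2+d^2$, we have $|x\pm d\mathbf e|^2=Q(1+O(d))$. Hence $\ell_{-d}=\ell_d+O(d)$ and $\partial_s\ell_s|_{s=\pm d}=\pm d/Q+O(1)$. Therefore

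$$
\mathcal R(\ell_d+\ell_{-d})=2\lambda\ell_d+O(1).
$$

The function $M=\int_0^b\lambda e^{-\lambda s}\ell_{d+s}\,ds$ is harmonic near $\overline\Omega$, and

$$
\mathcal RM=-\lambda\int_0^b\partial_s\big(e^{-\lambda s}\ell_{d+s}\big)\,ds+O(1)=\lambda\ell_d+O(1).
$$

Since $\mathcal RH(\cdot,\xi)=4\mathcal R\ell_{-d}$, inequality (2) gives

$$
H(\cdot,\xi)=8M-4\ell_d+O(1/\lambda)\quad\text{in }\Omega.
$$

At $x=\xi$ we have $\ell_{d+s}=\log(2d+s)$, and the substitution $t=\lambda s$ gives (4).

For (3), the bound $|\ell_{d+s}-\ell_d|\le Cs/(|x|+d)$ gives $M=\ell_d+O((1+\lambda r)^{-1})$. The numbers $|x+d\mathbf e|$ and $r+1/\lambda$ are comparable and differ by $O(1/\lambda)$. So $H(x,\xi)=4\log(r+1/\lambda)+O((1+\lambda r)^{-1})$, which is (3). ∎

## 3. An estimate in the plane

Let $X$ be the Banach space of measurable functions on $\mathbb R^2$ with finite norm $\|g\|=\operatorname{ess\,sup}\,(1+|y|)^{2+\sigma}|g(y)|$. Define the mass and the potential of $g\in X$ by

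$$
\mu(g)=\frac1{8\pi}\int g,\qquad Ng(y)=-\frac1{2\pi}\int\log|y-z|\,g(z)\,dz .
$$

Then $-\Delta Ng=g$, and $N$ is bounded from $X$ to $C^1$ of any closed disc. Moreover,

$$
q:=Ng+4\mu(g)\log|y|\quad\text{satisfies}\quad |q|+|y||\nabla q|\le C\|g\|\,|y|^{-\sigma}. \tag{5}
$$

To see this, write $q=-\frac1{2\pi}\int\log\frac{|y-z|}{|y|}\,g(z)\,dz$ and substitute $z=|y|\zeta$. With $\omega=y/|y|$, the left side of the inequality is at most

$$
\|g\|\,|y|^{-\sigma}\int\Big(\big|\log|\omega-\zeta|\big|+\Big|\frac{\omega-\zeta}{|\omega-\zeta|^2}-\omega\Big|\Big)\frac{d\zeta}{|\zeta|^{2+\sigma}} .
$$

The integral is independent of $\omega$ and is finite because $0<\sigma<1$. In particular, $|Ng|\le C\|g\|\log(2+|y|)$.

Set

$$
W=\frac8{(1+|y|^2)^2},\qquad Z_0=\frac{1-|y|^2}{1+|y|^2},\qquad Z=(Z_1,Z_2)=\frac{2y}{1+|y|^2}.
$$

Under stereographic projection, $W\,dy$ is twice the area element of $S^2$, and $Z_0,Z_1,Z_2$ are the coordinate functions. Thus

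$$
\mu(W)=1,\qquad\mu(WZ_l)=0,\qquad\int WZ_l^2=\frac{8\pi}3,\qquad\int WZ_lZ_n=0\quad(l\ne n).
$$

The bounded solutions of $\Delta\psi+W\psi=0$ are exactly the linear combinations of $Z_0,Z_1,Z_2$ (see [1]). Indeed, the equation becomes $-\Delta_{S^2}\psi=2\psi$, and the singularity at the pole is removable.

Finally,

$$
NW=\log(W/8),\qquad N(WZ)=Z,\qquad N(WZ_0)=Z_0+1. \tag{6}
$$

In each identity the difference of the two sides is harmonic, and it tends to $0$ at infinity by (5).

The last identity allows an additive constant in a potential to be exchanged for a multiple of $WZ_0$ in its density. This is the key to the next lemma.

**Lemma 2.** *Let $g\in X$, $c\in\mathbb R^2$, $\beta\in\mathbb R$ and $\psi=Ng+\beta$. Then, with $C$ depending only on $\sigma$,*

$$
\|g+\beta WZ_0\|+|\mu(g)|+|c|\le C\Big(\|g-W\psi-W\,c\cdot Z\|+\Big|\int WZ\psi\Big|\Big).
$$

*Proof.* On $X\times\mathbb R^2$ consider

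$$
P(g,c)=\Big(g-WNg-W\,c\cdot Z,\ \int WZ\,Ng\Big).
$$

The map $g\mapsto WNg$ is compact on $X$, by the Arzelà–Ascoli theorem and the bound $|WNg|\le C\|g\|(1+|y|)^{-4}\log(2+|y|)$. So $P$ is the identity plus a compact operator.

Suppose $P(g,c)=0$. Multiply the first component by $Z_l$, integrate, and use $\int WZ_l\,Ng=\int g\,N(WZ_l)$ together with (6). For $l=1,2$ this gives $c=0$. For $l=0$ it gives $\mu(g)=0$.

Thus $Ng$ solves $\Delta(Ng)+WNg=0$ and, by (5), tends to $0$ at infinity. Since $Z_0\to-1$, it is a combination of $Z_1$ and $Z_2$ alone. The second component of $P$ now gives $Ng=0$, so $g=0$. By the Fredholm alternative, $P$ has a bounded inverse.

Given $g,c,\beta$, put $\tilde g=g+\beta WZ_0$. Then $\mu(\tilde g)=\mu(g)$ and, by (6), $N\tilde g=\psi+\beta Z_0$. Hence

$$
P(\tilde g,c)=\Big(g-W\psi-W\,c\cdot Z,\ \int WZ\psi\Big),
$$

and the lemma follows from the boundedness of $P^{-1}$. ∎

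## 4. From the plane to the domain

Call $\xi=(\xi_1,\dots,\xi_k)\in\Omega^k$ *admissible* if

$$
\theta_j:=\lambda d(\xi_j)\in(\theta_0/3,3\theta_0),\qquad|\xi_i-\xi_j|>\tfrac12\operatorname{dist}(\Gamma_i,\Gamma_j)\quad(i\ne j).
$$

This is an open condition. All estimates below are uniform over admissible $\xi$.

By (3), the harmonic functions $H(\cdot,\xi_j)+4\log\lambda$ and $G(\cdot,\xi_i)$, $i\ne j$, are $O(1)$ on $B(\xi_j,d(\xi_j))$. Therefore

$$
|\nabla_xH(x,\xi_j)|+\sum_{i\ne j}|\nabla_xG(x,\xi_i)|\le C\lambda\qquad\text{for }|x-\xi_j|\le d(\xi_j)/2. \tag{7}
$$

Define $\delta_j=\delta_j(\xi)>0$ by the first equality below. The second follows from Lemma 1.

$$
\log\frac{8\delta_j^2}{\varepsilon^2}=H(\xi_j,\xi_j)+\sum_{i\ne j}a_ia_jG(\xi_j,\xi_i)=-4\log\lambda+h(\theta_j)+O(1/\lambda). \tag{8}
$$

Thus $\delta_j\asymp\varepsilon\lambda^{-2}$. Put

$$
y_j=\frac{x-\xi_j}{\delta_j},\qquad S_jg(x)=\delta_j^{-2}g(y_j),\qquad B_j=\{x:|y_j|<\varepsilon^{-1/2}\}.
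$$

The radius of $B_j$ is $O(\eta/\lambda)$. So the discs $B_j$ are disjoint, they lie in $\Omega$, and (7) holds on them.

**Lemma 3.** *Let $g_1,\dots,g_k\in X$, $A=\max_j\|g_j\|$ and $v=\mathcal G\big(\sum_jS_jg_j\big)$. Put*

$$
\beta_j=\mu(g_j)\big(H(\xi_j,\xi_j)-4\log\delta_j\big)+\sum_{i\ne j}\mu(g_i)G(\xi_j,\xi_i).
$$

*Then*

$$
v=(Ng_j)(y_j)+\beta_j+O(\eta A)\ \text{ in }B_j,\qquad
v=\sum_i\mu(g_i)G(\cdot,\xi_i)+O(\eta A)\ \text{ in }\Omega\setminus\bigcup_jB_j .
$$

*Moreover, $|\beta_j|\le CL\max_i|\mu(g_i)|$ and $\|v\|_\infty\le CLA$.*

*Proof.* For the two expansions we may assume, by linearity, that only one function $g_j=g$ is nonzero. With $q$ as in (5), let

$$
v_0=(Ng)(y_j)+\mu(g)\big(H(x,\xi_j)-4\log\delta_j\big)=\mu(g)G(x,\xi_j)+q(y_j).
$$

The first expression shows that $v-v_0$ is harmonic. On $\partial\Omega$, the second expression and (5) give

$$
|\mathcal Rv_0|\le CA\big(\lambda+|x-\xi_j|^{-1}\big)|y_j|^{-\sigma}\le C\lambda\eta A.
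$$

By (2), $v=v_0+O(\eta A)$ in $\Omega$.

In $B_j$ use the first expression for $v_0$. Outside $B_j$ use the second, in which $q(y_j)=O(\eta A)$. By (7), $H(\cdot,\xi_j)$ varies by $O(\eta)$ on $B_j$, and $G(\cdot,\xi_j)$ varies by $O(\eta)$ on $B_i$ for $i\ne j$. This proves the expansions.

The last two bounds follow from Lemma 1, the logarithmic bound on $Ng_j$, and $\log\lambda+|\log\delta_j|\le CL$. ∎

Now set

$$
W_j=S_jW,\qquad Y_j=S_j(WZ),\qquad V_\pm=\sum_{j:\,a_j=\pm1}W_j,\qquad V=V_++V_- .
$$

The approximate solution is $U=\mathcal G(V_+-V_-)$. We measure errors in the norm

$$
\|f\|_*=\sup_\Omega\frac{|f|}{\rho},\qquad\rho=\sum_j\rho_j,\qquad\rho_j=\delta_j^{-2}(1+|y_j|)^{-2-\sigma}.
$$

Note that $\int_\Omega|f|\le C\|f\|_*$ and $\|W_j\|_*+\|Y_j\|_*\le C$.

**Lemma 4.** *We have*

$$
a_jU=\log(W_j/\varepsilon^2)+O(\eta)\ \text{ in }B_j,\qquad U=\sum_ja_jG(\cdot,\xi_j)+O(\eta)\ \text{ in }\Omega\setminus\bigcup_jB_j . \tag{9}
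$$

*For $\|\phi\|_\infty\le1$,*

$$
\|\varepsilon^2e^{\pm(U+\phi)}-V_\pm\|_*\le C(\eta+\|\phi\|_\infty). \tag{10}
$$

*Proof.* Apply Lemma 3 with $g_j=a_jW$. By (8), $a_j\beta_j=\log(8\varepsilon^{-2}\delta_j^{-2})$. With (6), this gives (9).

It suffices to prove (10) for $\phi=0$. We use two bounds:

$$
W_j\le C\eta\rho\ \text{ outside }B_j,\qquad\varepsilon^2\le C\eta\rho\ \text{ in }\Omega. \tag{11}
$$

The first holds because $W_j/\rho_j\le C|y_j|^{-1}$. The second holds because $\varepsilon\le(\varepsilon\lambda^{-2})^\sigma\le C\delta_j^\sigma\le C\rho_j$ in $\Omega$, by the choice of $\sigma$.

In $B_j$, (9) gives $\varepsilon^2e^{a_jU}=W_j(1+O(\eta))$. There we also have $W_j/\varepsilon^2\ge\delta_j^{-2}$, so $a_jU\ge0$ and $\varepsilon^2e^{-a_jU}\le\varepsilon^2$.

Outside all the discs, (9), (3) and the separation of the points give

$$
\varepsilon^2e^{|U|}\le C\varepsilon^2\Big(1+\sum_j(\lambda|x-\xi_j|)^{-4}\Big)\le C\Big(\varepsilon^2+\sum_jW_j\Big).
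$$

In both regions, (10) now follows from (11). ∎

## 5. Solving the equation up to multipliers

**Lemma 5.** *For each $f\in C(\overline\Omega)$ there is a unique pair $\phi\in C(\overline\Omega)$, $c=(c_1,\dots,c_k)\in(\mathbb R^2)^k$ with*

$$
\phi=\mathcal G\Big(V\phi+f+\sum_jc_j\cdot Y_j\Big),\qquad\int_\Omega Y_j\phi=0\quad(1\le j\le k).
$$

*It satisfies $\|\phi\|_\infty+|c|\le CL^2\|f\|_*$. We write $\phi=Tf$.*

*Proof.* The operator acting on $(\phi,c)$ in this system is the identity plus a compact operator on $C(\overline\Omega)\times\mathbb R^{2k}$. So it is enough to prove the estimate for an arbitrary solution.

Extend $\phi$ and $f$ by zero outside $\Omega$. Put $\phi_j(y)=\phi(\xi_j+\delta_jy)$. Define $f_j$ by $S_jf_j=f\rho_j/\rho$, so that $\|f_j\|\le\|f\|_*$. Let

$$
g_j=W\phi_j+W\,c_j\cdot Z+f_j\in X .
$$

Then $\phi=\mathcal G(\sum_jS_jg_j)$ and $\int WZ\phi_j=0$. Take $A$ and $\beta_j$ from Lemma 3, and put $\psi_j=Ng_j+\beta_j$.

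By Lemma 3, $|\phi_j-\psi_j|\le C\eta A$ for $|y|<\varepsilon^{-1/2}$. For the remaining $y$ we have $L\le2\log|y|$, so $|\phi_j|+|\psi_j|\le CA\log|y|$. Since $|y|^{\sigma-2}\log|y|\le C\eta$ for those $y$, we obtain

$$
\|W(\phi_j-\psi_j)\|\le C\eta A .
$$

Lemma 2 therefore gives

$$
\|g_j+\beta_jWZ_0\|+|\mu(g_j)|+|c_j|\le C(\|f\|_*+\eta A).
$$

As $|\beta_j|\le CL\max_i|\mu(g_i)|$, it follows that $A+|c|\le CL(\|f\|_*+\eta A)$. The last term is absorbed because $L\eta=o(1)$. Finally, $\|\phi\|_\infty\le CLA$. ∎

**Lemma 6.** *For each admissible $\xi$ there is a unique pair $(\phi,c)$ with $\|\phi\|_\infty\le\eta^{1/2}$ such that $u_\xi=U+\phi$ satisfies*

$$
u_\xi=\mathcal G\Big(\varepsilon^2(e^{u_\xi}-e^{-u_\xi})+\sum_jc_j\cdot Y_j\Big),\qquad\int_\Omega Y_j\phi=0\quad(1\le j\le k). \tag{12}
$$

*Moreover, $\|\phi\|_\infty+|c|\le CL^2\eta$, and $\phi$ and $u_\xi$ are $C^1$ functions of $\xi$ with values in $C^1(\overline\Omega)$.*

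*Proof.* System (12) is equivalent to $\phi=TE(\phi)$, where

$$
E(\phi)=\varepsilon^2(e^{U+\phi}-e^{-U-\phi})-(V_+-V_-)-V\phi .
$$

The derivative $E'(\phi)$ is multiplication by $\varepsilon^2(e^{U+\phi}+e^{-U-\phi})-V$. On the ball $\|\phi\|_\infty\le\eta^{1/2}$, estimate (10) therefore gives

$$
\|E(\phi)-E(\tilde\phi)\|_*\le C\eta^{1/2}\|\phi-\tilde\phi\|_\infty .
$$

It also gives $\|E(0)\|_*\le C\eta$, so $\|E(\phi)\|_*\le C\eta$ on the ball. By Lemma 5 and $L^2\eta^{1/2}=o(1)$, the map $TE$ is a contraction of the ball into its interior. This proves existence, uniqueness and the bound.

For fixed $\varepsilon$ and $\lambda$, the functions $W_j,Y_j,U$ depend smoothly on $\xi$ in $C(\overline\Omega)$. Hence so do $E$ and $T$. The implicit function theorem, applied to $\phi-TE(\phi)=0$, shows that $(\phi,c)$ is $C^1$ in $\xi$. Equation (12) then gives $C^1$ dependence with values in $C^1(\overline\Omega)$. ∎

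## 6. Choosing the points

It remains to find $\xi$ with $c=0$. Put $F(\xi)=J(u_\xi)$, where

$$
J(u)=\frac12\int_\Omega|\nabla u|^2+\frac\lambda2\int_{\partial\Omega}u^2-\varepsilon^2\int_\Omega(e^u+e^{-u}).
$$

**Lemma 7.**

*(a) There is a number $F_0$, independent of $\xi$, such that $F(\xi)=F_0-4\pi\sum_jh(\theta_j)+o(1)$.*

*(b) The derivative of $F$ at $\xi$ in the direction $\dot\xi=(\frac12a_j\delta_jc_j)_{j=1}^k$ equals $(\frac{8\pi}3+o(1))|c|^2$.*

*Proof.* Write $u=u_\xi$.

(a) Since $\mathcal Ru=0$, the quadratic part of $J(u)$ is $\frac12\int_\Omega u(-\Delta u)$. By (10) and Lemma 6, up to errors $O(L^2\eta)$ in $L^1(\Omega)$, we may replace $-\Delta u$ by $\sum_ja_jW_j$ and $\varepsilon^2(e^u+e^{-u})$ by $\sum_jW_j$. Also $\|u\|_\infty\le CL$ and $\int_{\mathbb R^2\setminus B_j}W_j=O(\varepsilon)$. Hence (9) gives

$$
\begin{aligned}
F(\xi)&=\frac12\sum_j\int_{B_j}W_j\log\frac{W_j}{\varepsilon^2}-8\pi k+O(L^3\eta)\\
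&=\frac k2\int_{\mathbb R^2}W\log W-8\pi\sum_j\log(\varepsilon\delta_j)-8\pi k+o(1).
\end{aligned}
$$

Now insert (8).

(b) A dot denotes the derivative in the direction $\dot\xi$. By the definition of $\delta_j$, the symmetry of $H$ and (7), we have $|\nabla_\xi\log\delta_j|\le C\lambda$. Thus $\dot\delta_j/\delta_j=O(\eta|c|)$. Direct differentiation gives

$$
a_j\dot W_j=S_j\Big(W\,c_j\cdot Z-2a_j\frac{\dot\delta_j}{\delta_j}WZ_0\Big),\qquad|\dot Y_j|\le C|c|\,W_j .
$$

The densities in parentheses have mass zero. Applying Lemma 3 and (6) to $\dot U=\mathcal G(\sum_ja_j\dot W_j)$, we get

$$
\dot U=c_j\cdot Z(y_j)+O(\eta|c|)\ \text{ in }B_j,\qquad\dot U=O(|c|)\ \text{ in }\Omega .
$$

Consequently $\int_\Omega Y_j\dot U=\frac{8\pi}3c_j+o(1)|c|$.

Differentiating $\int_\Omega Y_j\phi=0$ gives $\int_\Omega Y_j\dot\phi=-\int_\Omega\dot Y_j\phi=o(1)|c|$. By (12),

$$
\dot F=J'(u)\dot u=\sum_jc_j\cdot\int_\Omega Y_j(\dot U+\dot\phi)=\Big(\frac{8\pi}3+o(1)\Big)|c|^2 .\qquad∎
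$$

**Proof of the Theorem.** Consider the compact set

$$
K=\big\{\xi:\ \xi_j=p_j-\theta_j\lambda^{-1}\nu(p_j),\ \ p_j\in\Gamma_j,\ \ \theta_0/2\le\theta_j\le2\theta_0\big\}.
$$

For large $\lambda$ its elements are admissible, with $\lambda d(\xi_j)=\theta_j$. Let $\xi$ maximize $F$ on $K$.

Compare $\xi$ with a point of $K$ at which every $\theta_j$ equals $\theta_0$. Lemma 7(a) gives $\sum_j(h(\theta_j)-h(\theta_0))\le o(1)$. Since $\theta_0$ is the unique minimum point of $h$, we get $\theta_j=\theta_0+o(1)$. In particular, $\theta_0/2<\theta_j<2\theta_0$ for all $j$.

In case (A), $\xi$ is therefore an interior point of $K\subset\mathbb R^{2k}$. So $\nabla F(\xi)=0$, and Lemma 7(b) gives $c=0$.

In case (B), symmetry forces $\nu(p_j)$ to be parallel to the axis. So $K$ is a product of segments of the axis, and $\xi$ lies in its relative interior. The function $U$ and the first component of each $Y_j$ are even in $x_2$, while the second component of $Y_j$ is odd. Reflecting $\phi$ and the vectors $c_j$ in the axis thus gives another solution of (12). By the uniqueness in Lemma 6, every $c_j$ is parallel to the axis. Hence the direction $\dot\xi$ of Lemma 7(b) is tangent to $K$, the derivative of $F$ in that direction vanishes, and again $c=0$.

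In both cases $u=u_\xi$ solves (1), and it is smooth by elliptic regularity. The stated expansions follow from (9) and $\|\phi\|_\infty=o(1)$. ∎

**Remark (one peak).** The statement of [8, Theorem 1.2] allows $k=1$. The construction there, like ours, then produces a single peak, and the word "sign-changing" cannot apply to that solution.

Indeed, if all $a_j=1$, then $u\ge-C$ by (9) and (3). Testing (1) with $u^-=\max(-u,0)$ gives

$$
\int_\Omega|\nabla u^-|^2+\lambda\int_{\partial\Omega}(u^-)^2\le C\varepsilon^2\int_\Omega(u^-)^2,
$$

so $u^-=0$ by Friedrichs' inequality. In a multiply connected domain, the Theorem still gives a sign-changing solution with a peak near any prescribed component: add a peak of the opposite sign near another component.
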